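\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\sE}{{\mathsf E}}
\newcommand{\Id}{{\rm Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\small

\title{\bf The volume of $L_p$-centroid bodies is Gaussian\\ up to a sharp dimension-free factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize Klartag and Milman, and then Vritsiou, proved that $|Z_p(\mu)|^{1/n}\gr c\sqrt{p/n}$ for an isotropic log-concave measure $\mu$ on $\R^n$ and for $p$ below certain hereditary parameters. The slicing theorem extends this to all $p\ls n$, and thus determines $|Z_p(\mu)|$ up to a factor $C^n$. We show that for $2\ls p\ls n$ the ratio of $|Z_p(\mu)|$ to its Gaussian value lies between $e^{-(p-2)/4-Cp^2/n}$ and $e^{3(p-2)/4+Cp^2/n}$. The constants $1/4$ and $3/4$ are optimal, and so is the order $p^2/n$ of the remainder in the lower bound.
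\end{abstract}

\section{Introduction}

This note concerns the volume estimate for $L_p$-centroid bodies on which Klartag and Milman \cite{KM} and Vritsiou \cite{Vr} based their approach to the hyperplane conjecture. That estimate is isomorphic: it controls the $n$-th root of the volume up to a constant. We show that the volume itself agrees with its Gaussian value up to a factor depending only on $p$, and we identify the best such factor in high dimensions.

Let $\mu$ be an isotropic measure on $\R^n$, that is, a centered log-concave probability measure whose covariance matrix is the identity, and let $X$ have law $\mu$. The $L_p$-centroid body $Z_p(\mu)$, $p\gr1$, and the moments $I_q(\mu)$ are defined by
\[
h_{Z_p(\mu)}(\xi)=\bigl(\E|\langle X,\xi\rangle|^p\bigr)^{1/p},\qquad I_q(\mu)=\bigl(\E\|X\|^q\bigr)^{1/q}.
\]
Paouris \cite{Pa1} proved that $|Z_p(\mu)|^{1/n}\ls C\sqrt{p/n}$ for $p\ls n$, and a matching lower bound was given in \cite{KM} in a restricted range of $p$. To enlarge this range, Vritsiou considered the largest dimension $r_\sharp(\mu,A)\ls n-1$ of a marginal $\pi_E\mu$ with isotropic constant at most $A$, and its hereditary version $r^H_\sharp(\mu,A)=n\inf_E r_\sharp(\pi_E\mu,A)/\dim E$. The main theorem of \cite{Vr} says that $r_\sharp^H$ is equivalent to a hereditary version of the negative moment parameter of Dafnis and Paouris \cite{DP}, and that
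\begin{equation}\label{old}
|Z_p(\mu)|^{1/n}\gr \frac cA\sqrt{\frac pn}\qquad\hbox{for }1\ls p\ls r_\sharp^H(\mu,A).
\end{equation}

The hyperplane conjecture has since been proved by Klartag and Lehec \cite{KL1}, using a bound of Guan \cite{Gu}; another proof is due to Bizeul \cite{Bi1}. Hence $|Z_p(\mu)|^{1/n}\simeq\sqrt{p/n}$ for all $1\ls p\ls n$. Write $\gamma_n$ for the standard Gaussian measure and set
\[
v_p(\mu):=\log\frac{|Z_p(\mu)|}{|Z_p(\gamma_n)|}.
\]
In this notation the known estimate reads $|v_p(\mu)|\ls Cn$. Explicit bounds for the isotropic constant appear in \cite{KL2} and \cite{KiM}, and the sharp one has been announced in \cite{OA}. They do not change the order of this estimate. For the uniform measure on a convex body $K$, for instance, the inequality of Lutwak, Yang and Zhang \cite{LYZ} bounds $v_p$ from below with a loss of $n\log(L_K/L_{B_2^n})$, and this is of order $n$ for the cube and the simplex.

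Our main result removes the dependence on the dimension.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every isotropic measure $\mu$ on $\R^n$ and every $2\ls p\ls n$,
\begin{equation}\label{eq:main}
\exp\Bigl(-\frac{p-2}{4}-C\frac{p^2}{n}\Bigr)\ls\frac{|Z_p(\mu)|}{|Z_p(\gamma_n)|}\ls\exp\Bigl(\frac{3(p-2)}{4}+C\frac{p^2}{n}\Bigr).
\end{equation}
For $1\ls p\ls2$ the same holds with the coefficients $-\frac14$ and $\frac34$ interchanged.
\end{theorem}

\begin{remark*}
In particular $|v_p(\mu)|\ls Cp$ for all $1\ls p\ls n$. If $p\to\infty$ and $p=o(n)$, then (\ref{old}) becomes the asymptotic equality $|Z_p(\mu)|^{1/n}=(\sqrt{2\pi}+o(1))\sqrt{p/n}$, uniformly in $\mu$.
\end{remark*}

For $p$ up to the order of $\sqrt n$ we obtain a formula for each individual measure. Its left-hand inequality is Urysohn's; the point is that it is nearly an equality, with no $n$-th root taken.

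\begin{theorem}\label{small}
There are absolute constants $c_1,C>0$ such that, for every isotropic measure $\mu$ on $\R^n$ and every $1\ls p\ls c_1\sqrt n$,
\[
0\ls n\log\frac{I_p(\mu)}{I_p(\gamma_n)}-v_p(\mu)\ls C\frac{p^2}{n}.
\]
\end{theorem}

Neither coefficient in (\ref{eq:main}) can be improved, nor can the order of the remainder in the lower bound.

\begin{proposition}\label{sharp}
{\rm(i)} For the uniform measure on the isotropic Euclidean ball, $v_p=-\frac{p-2}4+O(p^2/n)$ for all $1\ls p\ls n$.

{\rm(ii)} For the product of centered one-sided exponential laws, $v_p=\frac{3(p-2)}4+O(p^2/\sqrt n)$ for $1\ls p\ls c\sqrt n$.

{\rm(iii)} For every sufficiently small $t>0$ and all $n\gr n_0(t)$ there is an isotropic measure $\mu$ on $\R^n$ with $v_p(\mu)\ls-\frac p4-\frac{p^2}{10n}$ for $p=tn$.
\end{proposition}

The proof relies on two recent theorems: the Kannan--Lov\'asz--Simonovits (KLS) inequality and the sharp variance bound for quadratic forms. Bounding a volume by the Jacobian of a gradient map, whose derivative is the covariance of a tilted measure, goes back to Klartag \cite{Kl} and to \cite{KM}. Controlling the expected log-determinant of such a covariance along a flow, by means of cumulants, is the method of \cite{KL2}. We work with the support function itself instead of the Laplace transform, and we parametrise the graph of the gradient of its square as Minty \cite{Mi} and Moreau \cite{Mo} do. This treats a body and its polar symmetrically. A Gaussian interpolation then shows that the two resulting Jacobian bounds nearly saturate Santal\'o's inequality.

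Section 2 collects the tools. Section 3 proves Theorem \ref{main} for $p\gr c\sqrt n$, and Section 4 proves Theorem \ref{small} and the remaining case. Proposition \ref{sharp} is proved in Section 5.

\section{Background material}

\subsection{Notation and preliminaries}

We write $|\cdot|$ for volume, $\sigma$ for the uniform probability on $S^{n-1}$, $\|\cdot\|$ for the Euclidean (Hilbert--Schmidt) norm of a vector, matrix or tensor, and $\|\cdot\|_{\rm op}$ for the operator norm. Constants $c,C,c_0,\dots$ are absolute, and $O(a)$ denotes a number or tensor of Euclidean norm at most $Ca$. We have $Z_p(\gamma_n)=g_pB_2^n$, where $g_p\simeq\sqrt p$ is the $L_p$-norm of a standard Gaussian variable. Since $Z_p\subseteq Z_q\subseteq C\frac qpZ_p$ for $p\ls q$, both theorems are trivial in bounded dimension, so we assume that $n$ is large. Standard facts on log-concave measures can be found in \cite{BGVV}.

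For symmetric tensors $T,U$ of orders $3,4$ and matrices $S,S'$, let $T(S)$ be the vector $(\sum_{ij}T_{ijk}S_{ij})_k$, and let $U(S,S')=\sum U_{ijkl}S_{ij}S'_{kl}$. By $T\circ V$ we mean $T$ with the matrix $V$ applied to every argument. Symmetrisation is denoted by $\Sym$, and ${\cal I}=\Sym(\Id\otimes\Id)$.

On positive definite matrices, $\dist(A,A')=\|\log(A^{-1/2}A'A^{-1/2})\|$ is the distance of the Riemannian metric $\|A^{-1/2}(dA)A^{-1/2}\|$; see \cite[Chapter 6]{Bh}. Adding a fixed positive matrix shortens every curve, so
\begin{equation}\label{dist}
\dist(A_1+A_2,A_1'+A_2')\ls\dist(A_1,A_1')+\dist(A_2,A_2').
\end{equation}

Let $\eta$ be a centered Gaussian vector with covariance $\Sigma\ls\Id$. For tensor-valued $f$ and $2\ls r\ls8$ we have the Gaussian Poincar\'e inequality $\|f-\E f\|_{L_r}\ls C\|\nabla f\|_{L_r}$. If $f$ is even and $0$-homogeneous, then also
\begin{equation}\label{bochner}
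\Bigl\|\sum\nolimits_{i,j}\Sigma_{ij}\partial_{ij}f\Bigr\|_{L_2}\ls\sqrt2\,\|\nabla^2f\|_{L_2}.
\end{equation}
Indeed, the Laplacian and the Ornstein--Uhlenbeck operator agree on $f(\Sigma^{1/2}\cdot)$, and $k^2\ls2k(k-1)$ for every even Hermite degree $k$. We apply these facts to homogeneous functions with $\Sigma$ of rank at least $n$, so the singularity at the origin is harmless.

\subsection{Basic tools and relations}

The KLS theorem (\cite{BKL}, \cite{BK}, and Song and Zhang; see \cite{KL2} for the history) states that a log-concave vector $Z$ in $\R^d$ with covariance at most $\Id$ satisfies
\begin{equation}\label{kls}
\Var f(Z)\ls C\,\E\|\nabla f(Z)\|^2.
\end{equation}
It is also shown in \cite{BKL} that the cumulant tensors of orders $j=3,4$ satisfy $\|{\rm Cum}_j(u,\cdot,\dots,\cdot)\|\ls C\|u\|$, so that they are $O(\sqrt d)$.

Suppose that $\Pi:=\E Z^{\otimes2}\ls\Id$ and that $f$ is a random variable with $\E f=0$. Then
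\begin{gather}
\|\langle SZ,Z\rangle-\tr(S\Pi)\|_{L_8}\ls C\|S\|,\qquad \E Z^{\otimes4}=3\Sym(\Pi\otimes\Pi)+O(\sqrt d),\label{mom}\\
\|\E fZ\|+\|\E fZ^{\otimes2}\|+d^{-1/2}\|\E fZ^{\otimes4}\|\ls C\|f\|_{L_2}.\label{dual}
\end{gather}
The first estimate is (\ref{kls}) together with the equivalence of moments of polynomials. Expanding moments in cumulants gives the second, and also $\E Z^{\otimes3}=O(\sqrt d)$. Repeated use of (\ref{kls}) gives
\[
\Var\langle V,Z^{\otimes4}\rangle\ls C\bigl(\|\E Z^{\otimes3}\|^2+\|\Pi\|^2+1\bigr)\|V\|^2\ls Cd\|V\|^2,
\]
and (\ref{dual}) follows by duality.

The second theorem we need is that $\Var\langle SX,X\rangle\ls8\|S\|^2$ for isotropic log-concave $X$ and symmetric $S$. It is due to Chen and Klartag \cite{CK} for $S=\Id$, and to Letwin \cite[Theorem 1.2]{Le} in general (see also \cite{Bi2}). Suppose that $Z$ is log-concave, takes values in the range of an orthogonal projection $\Pi$, and has mean $O(\varepsilon)$ and covariance $\Pi+O(\varepsilon)$, where $\varepsilon\ls1$. The square root of the covariance is then $\Pi+O(\varepsilon)$ as well, and so
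\begin{equation}\label{eight}
(\Var\langle SZ,Z\rangle)^{1/2}\ls\sqrt8\,\|S\|+C\varepsilon\qquad\hbox{if }\|S\|_{\rm op}\ls1.
\end{equation}

Finally, Paouris \cite{Pa1,Pa2} proved that $I_q(\mu)\simeq\sqrt n$ for $|q|\ls c\sqrt n$. Together with the exponential concentration of $\|X\|$ implied by (\ref{kls}), this gives
\begin{equation}\label{expint}
\E\exp\bigl(c\sqrt n\,\bigl|\log(\|X\|/\sqrt n)\bigr|\bigr)\ls C
\end{equation}
(use Cauchy--Schwarz on the event $\|X\|<\sqrt n/2$). Hence the convex function $\psi(q)=\log\E(\|X\|/\sqrt n)^q$ satisfies $|\psi^{(j)}(q)|\ls Cn^{-j/2}$ for $j\ls4$ and $|q|\ls c'\sqrt n$. It vanishes at $0$ and $2$. Taking a second divided difference, we can write in this range
\begin{equation}\label{G}
\psi(q)=\frac{q(q-2)}n\,G(q),\qquad G\gr0,\qquad|G^{(j)}|\ls Cn^{-j/2}\quad(j=0,1,2).
\end{equation}

\section{Proof of Theorem \ref{main} for large $p$}

\subsection{Derivatives of the support function}

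In this subsection $X$ is isotropic and log-concave in $\R^d$, and $100\ls p\ls d$. As in \cite{GM}, we use one-sided moments:
\[
h_\pm(\xi)=g_p^{-1}\bigl(2\,\E\langle X,\pm\xi\rangle_+^p\bigr)^{1/p},\qquad H_\pm=\tfrac12h_\pm^2,\qquad A_\pm=\nabla^2H_\pm.
\]
Fix $\xi\ne0$ and put $Y=\langle X,\xi\rangle$ and $m_q=\E Y^q{\bf 1}_{Y>0}$. Let $\E_q$ denote expectation with the weight $Y^q{\bf 1}_{Y>0}/m_q$. For $q\gr0$ the vector $X$ is log-concave under $\E_q$. By Borell's theorem $m_q/\Gamma(q+1)$ is log-concave in $q$, and $m_0\gr1/e$ by Gr\"unbaum's lemma. With H\"older's inequality this gives
\begin{equation}\label{borell}
\Var_q(\log Y)=(\log m_q)''\ls\frac C{q+1},\qquad y:=\sqrt{m_p/m_{p-2}}\simeq m_p^{1/p}.
\end{equation}
Set $b=\E_p(X/Y)$, $W=\sqrt{p-1}\,(X/Y-b)$ and $W_k=\E_pW^{\otimes k}$. Up to order four in $u$, the Taylor expansion of $H_+(\xi+u)/H_+(\xi)$ is that of
\[
(1+\langle b,u\rangle)^2\Bigl[\E_p\Bigl(1+\frac{\langle W,u\rangle}{\sqrt{p-1}\,(1+\langle b,u\rangle)}\Bigr)_+^p\Bigr]^{2/p}.
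\]
Since $W_1=0$, we find
\begin{equation}\label{taylor}
\begin{gathered}
A_+=h_+^2(b\otimes b+W_2),\qquad\nabla^3H_+=h_+^2\frac{p-2}{\sqrt{p-1}}W_3,\\
\nabla^4H_+=h_+^2(p-2)\Bigl(\frac{p-3}{p-1}W_4-3\Sym(W_2\otimes W_2)\Bigr)-4\Sym(b\otimes\nabla^3H_+).
\end{gathered}
\end{equation}

\begin{lemma}\label{hess}
For every $\xi\neq0$ there is $\alpha_+\simeq1$ with $\dist(A_+,\alpha_+\Id)\ls C\sqrt p$.
\end{lemma}
\begin{proof}
Let $\Xi_q=\E_qX^{\otimes2}$. Its derivative in $q$ is $\E_q(\log Y-\E_q\log Y)X^{\otimes2}$. By (\ref{dual}) for $\Xi_q^{-1/2}X$ and by (\ref{borell}), the curve $\Xi_q$ has Riemannian speed at most $C/\sqrt{q+1}$. Also $\Xi_0=\Id+O(1)$ by (\ref{dual}). Moreover $\Xi_0\gr c\,\Id$, because $m_0\gr1/e$ and the one-dimensional marginals of $X$ have bounded densities. Thus $\dist(\Xi_{p-2},\Id)\ls C\sqrt p$.

Put $\alpha_+=(p-1)h_+^2/y^2\simeq1$. Then $A_+=\alpha_+\Xi_{p-2}-(p-2)h_+^2\,b\otimes b$, and $b\otimes b\ls\Xi_{p-2}/y^2$. So $A_+$ is a rank-one perturbation of $\alpha_+\Xi_{p-2}$ at distance at most $\log(p-1)$ from it.
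\end{proof}

To describe the higher derivatives we use the norm
\[
\|S\|_*=\sqrt p\,\|S\|+|\tr S|.
\]
We say that a pair $(T,U)$ of symmetric tensors is \emph{controlled at scale $a$} if, for all $S,S'$ and for some number $|r|\ls Ca^2$,
\begin{equation}\label{control}
\|T(S)\|\ls Ca\|S\|_*,\quad|U(S,S')|\ls Ca^2\|S\|_*\|S'\|_*,\quad\|U-r{\cal I}\|\ls Ca^2p\sqrt d.
\end{equation}
In that case, with $v=T(\Id)/d$,
\begin{equation}\label{split}
T(S)=T^0(S)+(\tr S)v,\qquad\|T^0(S)\|\ls Ca\sqrt p\,\|S\|,\qquad\|v\|\ls Ca.
\end{equation}
In particular $\|T\|\ls Ca\sqrt{pd}$ and $\|T(u,\cdot,\cdot)\|\ls Ca\sqrt d\,\|u\|$.

Call a matrix \emph{almost scalar} if its operator norm is $O(1)$ and it equals $s\,\Id+O(\sqrt p)$ for some $s=O(1)$. Products of boundedly many such matrices are almost scalar, and multiplication by one of them is bounded for $\|\cdot\|_*$. If $V^{\rm t}V$ is almost scalar, then (\ref{control}) passes from $(T,U)$ to $(T\circ V,U\circ V)$, because $\|VSV^{\rm t}\|_*\ls C\|S\|_*$ and ${\cal I}\circ V=s^2{\cal I}+O(\sqrt{pd})$.

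\begin{lemma}\label{local}
Let $T=\nabla^3H_+\circ A_+^{-1/2}$ and $U=\nabla^4H_+\circ A_+^{-1/2}$, evaluated at $\xi\neq0$.

{\rm(a)} The pair $(T,U)$ is controlled at scale $1/h_+(\xi)$.

{\rm(b)} Suppose that $F\subseteq\xi^\perp$ is a subspace such that ${\rm Proj}_FX$ is Gaussian and independent of ${\rm Proj}_{F^\perp}X$. Let $S=S_0\oplus S_1$ be a symmetric operator on $F\oplus F^\perp$ with $\|S\|_{\rm op}\ls1$ and $\tr S=O(\sqrt{pd})$. Put ${\cal E}=d+\sqrt{pd}\,|\tr S|$. Then
\[
h_+^2U(S,S)\ls6p\|S_1\|^2+C{\cal E},\qquad h_+^2\bigl(U(S,S)-\|T(S)\|^2\bigr)\gr-2p\|S_1\|^2-C{\cal E}.
\]
\end{lemma}
\begin{proof}
Isotropy is not used here. By homogeneity and a linear change of variables we may therefore assume that $h_+(\xi)=1$ and $A_+=\Id$. Since $\langle b,\xi\rangle=1$ and $\langle W,\xi\rangle=0$, (\ref{taylor}) shows that $b=\xi$ is a unit vector and that $W_2=\Pi$ is the projection onto $b^\perp$.

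Write $\sE=\E_{p-2}$, $\omega=y/Y$ and $Z=W/\omega$. Then $Z$ is a linear image of $X$, and
\begin{equation}\label{orth}
W_k=\sE\,\omega^{k-2}Z^{\otimes k},\qquad\sE\,\omega^{-2}=1,\qquad\sE\,\omega^{-1}Z=0,\qquad\sE Z^{\otimes2}=\Pi.
\end{equation}
The function $s\mapsto\log\sE\,\omega^{-s}$ vanishes at $0$ and $2$, and its second derivative is in $[0,C/p]$ for $|s|\ls p/2$. Hence $\sE e^{\sqrt p|\log\omega|}\ls C$, and
\[
\varrho:=\sE\,\omega^2=1+O(1/p),\qquad\|\omega^j-1\|_{L_4(\sE)}\ls C/\sqrt p\quad(|j|\ls2).
\]

(a) For symmetric $S$ let $q_S=\langle SZ,Z\rangle$ and $s=\sE q_S=\tr S+O(\|S\|_{\rm op})$, and define $s'$ from $S'$ in the same way. We have $\sE\,\omega Z=\sE(\omega-\omega^{-1})Z=O(p^{-1/2})$. Writing $q_S=s+(q_S-s)$ and using (\ref{mom}), we get
\begin{gather*}
W_3(S)=\sE\,\omega q_SZ=O\bigl(\|S\|+|s|/\sqrt p\bigr),\\
W_4(S,S')=\sE\,\omega^2q_Sq_{S'}=\varrho ss'+O\Bigl(\|S\|\|S'\|+\frac{|s|\|S'\|+|s'|\|S\|}{\sqrt p}\Bigr).
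\end{gather*}
By (\ref{taylor}),
\begin{equation}\label{U}
\begin{split}
U(S,S')={}&(p-2)\Bigl(\frac{p-3}{p-1}W_4(S,S')-ss'-2\langle\Pi S\Pi,S'\rangle\Bigr)\\
&-2\langle T(S),S'b\rangle-2\langle T(S'),Sb\rangle.
\end{split}
\end{equation}
The first two bounds in (\ref{control}) follow. By (\ref{mom}) and (\ref{dual}), $W_4=3\varrho\,{\cal I}+O(\sqrt d)$. This gives the third bound, with $r=3(p-2)(\frac{p-3}{p-1}\varrho-1)$.

(b) The vector ${\rm Proj}_FZ$ is standard Gaussian and independent of $(\omega,{\rm Proj}_{F^\perp}Z)$. So with $\bar q=\tr S_0+\langle S_1Z,Z\rangle$ we have
\[
W_3(S)=\sE\,\omega\bar qZ,\qquad W_4(S,S)=\sE\,\omega^2\bar q^2+2\varrho\|S_0\|^2=O({\cal E}).
\]
As $\|\Pi S\Pi\|^2=\|S_0\|^2+\|S_1\|^2+O(1)$, (\ref{U}) and (\ref{taylor}) yield
\[
U(S,S)=p\bigl(\sE\,\omega^2\bar q^2-s^2-2\|S_1\|^2\bigr)+O({\cal E}),\qquad\|T(S)\|^2\ls p\,\|\sE\,\omega\bar qZ\|^2.
\]
By (\ref{orth}), $\omega^{-1}$ and the coordinates of $Z$ in $b^\perp$ are orthonormal. Bessel's inequality for $\omega\bar q$ gives $\sE\,\omega^2\bar q^2\gr s^2+\|\sE\,\omega\bar qZ\|^2$, which proves the lower bound.

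For the upper bound, note that $\sE\,\omega^2\bar q^2=\varrho\,\E_{p-4}\bar q^2$ and $\E_{p-4}\bar q=s+O(\sqrt{d/p})$. By (\ref{dual}), under $\E_{p-4}$ the vector $Z$ has mean $O(p^{-1/2})$ and covariance $\Pi+O(p^{-1/2})$. Then (\ref{eight}) gives $\Var_{p-4}\bar q\ls8\|S_1\|^2+C\sqrt{d/p}$, and the claim follows.
\end{proof}

\subsection{Interpolation with the Gaussian measure}

Until the end of Section 3 we assume that $100\ls p\ls c_0n$, with $c_0$ small. We apply the above with $d=2n$ to the measure $\mu\otimes\gamma_n$. Let $H=\frac12(H_++H_-)$, an even, convex, $2$-homogeneous function, and let
\[
M(\eta)=\min_\xi\bigl\{H(\xi)+\tfrac12\|\eta-\xi\|^2\bigr\}
\]
be its Moreau envelope. The minimiser $\xi=\xi(\eta)$ satisfies $\nabla H(\xi)=\eta-\xi=\nabla M(\eta)$. It is an odd homeomorphism of $\R^{2n}$, of class $C^3$ off the origin. From now on $h_\pm$, $A_\pm$ and the other derivatives of $H_\pm$ are evaluated at $\xi(\eta)$ and regarded as functions of $\eta$, unless an argument is shown. Put
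\[
A=\tfrac12(A_++A_-),\quad J=(\Id+A)^{-1},\quad B=\Id-J,\quad R=A^{1/2}J,\quad D=B-J.
\]
Then $\nabla\xi=J$, $\nabla^2M=B$ and $4R^2=\Id-D^2$. The quantity to be controlled is
\[
\Theta:=-\log\det(\Id-D^2)=2\log\det\frac{\Id+A}2-\log\det A\gr\|D\|^2.
\]

By Lemma \ref{hess} and (\ref{dist}), $\dist(A,\alpha\,\Id)\ls C\sqrt p$ with $\alpha=\frac12(\alpha_++\alpha_-)\simeq1$. Therefore $J$, $B$, $R$ and $\hat A_\pm:=A^{-1/2}A_\pm A^{-1/2}\ls2\,\Id$ are almost scalar, and
\begin{equation}\label{crude}
\Theta\ls Cn,\qquad\det J\gr c^n,\qquad\lambda:=\|\Id+A\|_{\rm op}\ls e^{C\sqrt p}.
\end{equation}
We now let $T_\pm=\nabla^3H_\pm\circ A^{-1/2}$ and $U_\pm=\nabla^4H_\pm\circ A^{-1/2}$, and write $T,U$ for their averages over the two signs. By Lemma \ref{local}(a), used with $V=A_\pm^{1/2}A^{-1/2}$, all these pairs are controlled at scale $\kappa/\sqrt n$, where
\[
\kappa:=1+\sqrt n/\min\{h_+,h_-\}.
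\]
In particular $\|T\|+\|T_\pm\|\ls C\kappa\sqrt p$.

For $t\in[0,1]$ let $\eta_t$ be centered Gaussian with covariance $\Sigma=t\,\Id_n\oplus(1-t)\Id_n$. Let $Q=\Id_n\oplus(-\Id_n)$ and $\Box=\sum_kQ_{kk}\partial_k^2$, so that
\begin{equation}\label{heat}
\frac d{dt}\E f(\eta_t)=\frac12\E\,\Box f(\eta_t).
\end{equation}
Expectations and $L_r$-norms below refer to $\eta_t$, and the estimates are uniform in $t$. At points of $\{0\}\times\R^n$, the functions $H_\pm$ and their first two derivatives depend only on the first two moments of $\mu$. They thus agree with those of $\frac12\|\cdot\|^2$, and
\begin{equation}\label{zero}
\xi=\nabla H_\pm=\eta/2,\quad M=\|\eta\|^2/4,\quad A=\Id,\quad\Theta=0,\quad\Box M=0\qquad\hbox{at }t=0.
\end{equation}

Set $S=RQR$ and $T_k=T(Re_k,\cdot,\cdot)$. Since $\tr Q=0$, we have $\|S\|_*\ls C\sqrt{pn}$. The chain rule gives $\partial_kA=A^{1/2}T_kA^{1/2}$ and $\partial_kJ=-RT_kR$. Consequently
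\begin{gather}
\nabla^3M=T\circ R,\qquad\nabla^4M=\bigl(U-3\Sym\langle BT(\cdot),T(\cdot)\rangle\bigr)\circ R,\qquad\Box\xi=-R\,T(S),\label{M34}\\
\nabla^2\Box M=R\Bigl({\cal A}-2\sum\nolimits_kQ_{kk}T_kBT_k\Bigr)R,\label{boxB}
\end{gather}
where ${\cal A}:=A^{-1/2}(\Box A)A^{-1/2}$ is given by
\begin{equation}\label{calA}
\langle{\cal A},S'\rangle=U(S,S')-\langle BT(S),T(S')\rangle.
\end{equation}

\begin{lemma}\label{kappa}
${\mathbb P}(\kappa>s)\ls(C/s)^n$ for all $s>0$.
\end{lemma}
\begin{proof}
On $\R^n$, the gradient of $H_+(\cdot,0)$ maps $\{h_+(\cdot,0)\ls1\}$ injectively into $2g_p^{-1}Z_p(\mu)$. Its Jacobian is at least $c^n$, by Lemma \ref{hess} for $\mu$. By Paouris' upper bound, this set therefore has volume at most $(C/\sqrt n)^n$.

Suppose that $t\gr1/2$, write $\eta=(\eta',\eta'')$ and $\xi=(\xi',\xi'')$, and fix $\eta''$. The map $\eta'\mapsto\xi'$ is the gradient of a strictly convex function. Its Jacobian is a principal minor of $J\ls\Id$, hence at least $\det J\gr c^n$. So $\xi'$ has density at most $C^n$. By Jensen's inequality $h_\pm(\xi)\gr h_\pm(\xi',0)$, and the claim follows. If $t<1/2$, exchange the roles of the two blocks.
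\end{proof}

Thus $\kappa$ has bounded moments of any fixed order, and $\E\kappa^8{\bf 1}_{\kappa>C}\ls2^{-n}$. In view of (\ref{crude}),
\begin{equation}\label{remove}
\E\kappa^2\Theta\ls C\,\E\Theta+C/n,\qquad\|\kappa\lambda\|_{L_8}\ls C\|\lambda\|_{L_8}.
\end{equation}

\begin{lemma}\label{flat}
$\E\Theta+\E\|T\|^2+\E\|\xi-\eta/2\|^2\ls Cp^2/n$.
\end{lemma}
\begin{proof}
The pointwise bounds on $\nabla^4M$ and ${\cal A}$ suffice except for their scalar parts, which we estimate by (\ref{bochner}).

By (\ref{control}), (\ref{split}) and (\ref{M34}), $\nabla^4M=r{\cal I}+O(\kappa^2p/\sqrt n)$ with $|r|\ls C\kappa^2/n$. In particular $\nabla^4M=O(\kappa^2p)$. Contracting with $\Sigma$ gives
\[
\sum\nolimits_{i,j}\Sigma_{ij}\partial_{ij}B=\tfrac r3(n\,\Id+2\Sigma)+O(\kappa^2p).
\]
So (\ref{bochner}) for $f=B$ yields $\|r\|_{L_2}\ls Cpn^{-3/2}$, and hence $\|\nabla^4M\|_{L_2}\ls Cp/\sqrt n$. Since $\nabla^3M$ is odd, the Poincar\'e inequality gives $\E\|\nabla^3M\|^2\ls Cp^2/n$.

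At most $9\Theta$ eigenvalues of $A$ lie outside $[1/2,2]$, and $\|T(u,\cdot,\cdot)\|\ls C\kappa$ for every unit vector $u$. Computing in an eigenbasis of $A$, we get $\|T\|^2\ls C\|\nabla^3M\|^2+C\kappa^2\Theta$. Thus
\begin{equation}\label{Tbound}
\E\|T\|^2\ls C\,\E\Theta+Cp^2/n.
\end{equation}

By (\ref{calA}), $|\langle{\cal A},S'\rangle|\ls C\kappa^2\sqrt{p/n}\,\|S'\|_*$. Hence ${\cal A}=a\,\Id+O(\kappa^2p/\sqrt n)$ with $|a|\ls C\kappa^2\sqrt{p/n}$. Now (\ref{boxB}) shows that
\[
\nabla^2\Box M=O(\kappa^2p),\qquad\tr(\Sigma\,\nabla^2\Box M)=a\tr(\Sigma R^2)+O(\kappa^2p).
\]
Here $\tr(\Sigma R^2)=\alpha(1+\alpha)^{-2}n+O(\sqrt{pn})\gr cn$ if $c_0$ is small. So (\ref{bochner}) for $f=\Box M$ gives $\|a\|_{L_2}\ls Cp/n$, and therefore $\E\|{\cal A}\|^2\ls Cp^2/n$.

Differentiating the two log-determinants in $\Theta$, we obtain
\[
\Box\Theta=\langle D,{\cal A}\rangle+\sum\nolimits_kQ_{kk}\bigl(\tr T_k^2-2\tr(BT_kBT_k)\bigr)\ls\Theta+\|{\cal A}\|^2+3\|T\|^2.
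\]
Thus $\frac d{dt}\E\Theta\ls C\,\E\Theta+Cp^2/n$. By (\ref{zero}) and Gronwall's lemma, $\E\Theta\ls Cp^2/n$. The other two bounds follow from (\ref{Tbound}) and from the Poincar\'e inequality for the odd map $\xi-\eta/2$, whose derivative is $-D/2$.
\end{proof}

When $\mu$ is not even we must also compare $H_+$ with $H_-$. Set
\[
P_\pm=JA_\pm J=R^2\pm N,\qquad w=\nabla H_+(\xi)-\nabla H_-(\xi).
\]
The matrices $P_\pm$ are almost scalar, and $0\ls P_\pm\ls\frac12\Id$. By homogeneity $\nabla H_\pm=A_\pm\xi$ and $h_\pm^2=\langle A_\pm\xi,\xi\rangle$. It follows that $h_\pm$ is a $1$-Lipschitz function of $\eta$.

\begin{lemma}\label{odd}
We have $\|N\|_{L_8}+\|\tr(QN)\|_{L_2}\ls C\sqrt p$ and $\|\lambda\|_{L_8}\ls Ce^{Cp^2/n}$. Moreover,
\[
\|w\|_{L_4}+\|h_+^2-h_-^2\|_{L_2}\ls C\sqrt p\,e^{Cp^2/n}.
\]
\end{lemma}
\begin{proof}
Differentiation gives
\begin{gather*}
\partial_kP_\pm=R\bigl(T_\pm(Re_k,\cdot,\cdot)-\hat A_\pm BT_k-T_kB\hat A_\pm\bigr)R,\\
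\nabla\tr(QP_\pm)=R\bigl(T_\pm(S)-2T(S\hat A_\pm B)\bigr).
\end{gather*}
Both gradients are $O(\kappa\sqrt p)$. Since $N$ is odd, the first claim follows.

Applying (\ref{control}) to $u\otimes u$, where $u$ is a top eigenvector of $A$, we get almost everywhere
\begin{equation}\label{gradlambda}
\|\nabla\lambda\|\ls C\kappa\lambda\sqrt{p/n}.
\end{equation}
Also $\lambda\ls4e^\Theta$, so the median of $\lambda$ is at most $4e^{Cp^2/n}$. The Poincar\'e inequality and (\ref{remove}) give $\|\lambda\|_{L_8}\ls4e^{Cp^2/n}+C\sqrt{c_0}\,\|\lambda\|_{L_8}$. This proves the second claim if $c_0$ is small.

Next,
\[
\Box w=A^{1/2}\bigl(T_+(S)-T_-(S)-(\hat A_+-\hat A_-)BT(S)\bigr)=O(\kappa\sqrt{\lambda p}).
\]
By (\ref{heat}) and (\ref{zero}), $\|\E w\|\ls C\sqrt p\,e^{Cp^2/n}$. As $\nabla w=2(\Id+A)N$, we also have $\|w-\E w\|_{L_4}\ls C\|\lambda\|_{L_8}\|N\|_{L_8}$. Finally, $h_+^2-h_-^2$ is odd and has gradient $2Jw$.
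\end{proof}

The two sharp coefficients appear in the next lemma.

\begin{lemma}\label{beta}
The number $\beta:=4\,\E M(\eta_1)-n$ satisfies
\[
-\frac p4-C\Bigl(1+\frac{p^2}n\Bigr)\ls\beta\ls\frac{3p}4+C\Bigl(1+\frac{p^2}n\Bigr).
\]
\end{lemma}
\begin{proof}
By (\ref{heat}) and (\ref{zero}), $\beta=\int_0^1(1-t)\,\E\,\Box^2M(\eta_t)\,dt$. By (\ref{boxB}) and (\ref{calA}),
\[
\Box^2M=U(S,S)-\langle BT(S),T(S)\rangle+O(\|T\|^2).
\]
Since $\frac12(\hat A_++\hat A_-)=\Id$, the Cauchy--Schwarz inequality gives
\[
0\ls\langle BT(S),T(S)\rangle\ls\|T(S)\|^2\ls\tfrac12\sum\nolimits_\pm\bigl\|\hat A_\pm^{-1/2}T_\pm(S)\bigr\|^2.
\]

Let $F$ be an $(n-1)$-dimensional subspace of $\{0\}\times\R^n$ orthogonal to $\xi$. The reflection in $F^\perp$ preserves $H_\pm$ and fixes $\xi$, so $A_\pm$, $J$ and $Q$ all preserve $F$. We apply Lemma \ref{local}(b) to $H_\pm$ and the matrix $A_\pm^{1/2}JQJA_\pm^{1/2}$. The two quantities estimated there become $U_\pm(S,S)$ and $U_\pm(S,S)-\|\hat A_\pm^{-1/2}T_\pm(S)\|^2$. The matrix has operator norm at most $\frac12$, and its restriction to $F^\perp$ has norm at most $\|P_\pm|_{F^\perp}\|$. Its trace is
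\[
\tr(QP_\pm)=-\tfrac14\tr(QD^2)\pm\tr(QN),
\]
which is $O(\sqrt{pn})$ because $P_\pm$ is almost scalar. We obtain
\begin{equation}\label{twosided}
-2p\,{\cal N}-C{\cal R}\ls\Box^2M\ls6p\,{\cal N}+C{\cal R},
\end{equation}
where
\[
{\cal N}=\tfrac12\sum\nolimits_\pm h_\pm^{-2}\|P_\pm|_{F^\perp}\|^2,\qquad{\cal R}=\|T\|^2+\kappa^2+\kappa^2\sqrt{p/n}\,\bigl(\Theta+|\tr(QN)|\bigr).
\]
By Lemmas \ref{flat} and \ref{odd} and by (\ref{remove}), $\E{\cal R}\ls C(1+p^2/n)$.

By symmetry and homogeneity,
\[
\E h_\pm^2=2\,\E H(\xi)=\E\langle\xi,\eta-\xi\rangle=\frac n4-\E\|\xi-\eta/2\|^2=\frac n4+O(p^2/n).
\]
As $h_\pm$ is $1$-Lipschitz, $\|2h_\pm-\sqrt n\|_{L_2}\ls C(1+p^2n^{-3/2})$. Since $R^2\ls\frac14\Id$, the parallelogram law gives $\frac12\sum_\pm\|P_\pm|_{F^\perp}\|^2\ls\frac{n+1}{16}+\|N\|^2$. Replacing $h_\pm^{-2}$ by $4/n$, we conclude that
\[
\E{\cal N}\ls\frac4n\Bigl(\frac{n+1}{16}+\E\|N\|^2\Bigr)+\frac C{\sqrt n}\sum\nolimits_\pm\E\kappa^2|2h_\pm-\sqrt n|\ls\frac14+C\Bigl(\frac pn+\frac1{\sqrt n}\Bigr).
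\]
Hence $p\,\E{\cal N}\ls p/4+C(1+p^2/n)$. It remains to integrate (\ref{twosided}) against $1-t$.
\end{proof}

\subsection{From the envelope to the volume}

\begin{proposition}\label{volume}
For $100\ls p\ls c_0n$ we have $\beta-Cp^2/n\ls v_p(\mu)\ls\beta+C(1+p^2/n)$.
\end{proposition}
\begin{proof}
Take $t=1$. As $H$ is even in the second block of variables, $\xi$ maps $\R^n\times\{0\}$ onto itself and $A$ is block diagonal there. We may therefore restrict all functions and matrices to $\R^n$; this can only decrease $\Theta$. Now $\eta$ is standard Gaussian in $\R^n$. Integration by parts gives $\E\Delta M=\E\langle\eta,\nabla M\rangle=2\,\E M$, so $\E\tr D=\beta$. Therefore
\begin{equation}\label{logdet}
\E\log\det(\Id\pm D)=-\E\Theta-\E\log\det(\Id\mp D)\gr\pm\beta-Cp^2/n.
\end{equation}

Let $K\subset\R^n$ be the body with support function $\sqrt{2H}$. Since $p\gr2$, we have $g_pK\subseteq Z_p(\mu)$. The point $x=\nabla H(\xi)=\eta-\xi$ satisfies
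\[
\|x\|_K^2=h_K(\xi)^2=\langle\xi,\eta-\xi\rangle\ls\|\eta\|^2/4.
\]
For a symmetric convex body $L$ we have $\int e^{-2\|x\|_L^2}dx=(\pi/2)^{n/2}|L|/|B_2^n|$. The change of variables $x=x(\eta)$ thus gives $|K|/|B_2^n|\gr\E\det(\Id+D)$. Jensen's inequality and (\ref{logdet}) prove the lower bound.

In the same way, the change of variables $\xi=\xi(\eta)$ gives
\[
|L^\circ|/|B_2^n|\gr\E\bigl[\det(\Id-D)\,e^{-2(h_L^2-h_K^2)(\xi)}\bigr].
\]
By Jensen's and Santal\'o's inequalities,
\begin{equation}\label{upperL}
\log(|L|/|B_2^n|)\ls\beta+Cp^2/n+2\,\E(h_L^2-h_K^2)(\xi).
\end{equation}

For $|s|\ls1$ let $K_s$ be the body with support function $\frac{1+s}2h_++\frac{1-s}2h_-$. Let $p'=p/(p-1)$. Every point of $Z_p(\mu)$ has the form $\int xf\,d\mu$ with $\|f\|_{L_{p'}(\mu)}\ls1$. Splitting $f$ into its positive and negative parts, we get
\[
g_p^{-1}Z_p(\mu)\subseteq\bigcup_{|s|\ls1}\rho(s)K_s,\qquad\rho(s)=\Bigl(\frac{(1+s)^{p'}+(1-s)^{p'}}2\Bigr)^{-1/p'}.
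\]
The classical two-point inequality gives $\rho(s)\ls(1+(p'-1)s^2)^{-1/2}\ls e^{-cs^2/p}$.

Divide $[-1,1]$ into $k=1+\lceil\E|h_+^2-h_-^2|\rceil$ equal intervals. For each such interval $I$ let $K_I={\rm conv}\bigcup_{s\in I}K_s$. The body $L=\frac12(K_I-K_I)$ does not depend on $I$, since
\[
h_L=\tfrac12(h_++h_-)+\tfrac1{2k}|h_+-h_-|.
\]
This formula also shows that $h_L^2\ls h_K^2+\frac1{2k}|h_+^2-h_-^2|$. By the Brunn--Minkowski inequality and (\ref{upperL}), $|K_I|\ls|L|\ls e^{\beta+1+Cp^2/n}|B_2^n|$. Finally, Lemma \ref{odd} gives
\[
\sum\nolimits_I\max_I\rho^n\ls C\bigl(1+k\sqrt{p/n}\bigr)\ls Ce^{Cp^2/n},
\]
and the upper bound follows.
\end{proof}

Lemma \ref{beta} and Proposition \ref{volume} prove Theorem \ref{main} for $c\sqrt n\ls p\ls c_0n$, for any fixed $c>0$, because additive constants are then $O(p^2/n)$. For $c_0n\ls p\ls n$ the theorem only asserts that $v_p(\mu)=O(n)$. This follows from the case $p=c_0n$ and the inclusions between centroid bodies.

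\section{Proofs of Theorems \ref{small} and \ref{main} for small $p$}

Integration over the sphere gives
\begin{equation}\label{wp}
g_p^{-p}\int_{S^{n-1}}h_{Z_p(\mu)}^p\,d\sigma=\int_{S^{n-1}}h_+(\theta)^p\,d\sigma(\theta)=\Bigl(\frac{I_p(\mu)}{I_p(\gamma_n)}\Bigr)^p.
\end{equation}
So the left-hand inequality of Theorem \ref{small} follows from Urysohn's inequality. We prove the right-hand one in two cases.

\medskip
\noindent{\bf Proof of Theorem \ref{small} for $100\ls p\ls c_1\sqrt n$.}
We keep the setting of the last proof. The constants below do not depend on $c_1\ls1$. By Lemmas \ref{kappa}--\ref{odd}, the set $\Omega_0\subset\R^n$ on which $\kappa$, $\lambda$, $\|\xi-\eta/2\|$ and $|\|\eta\|-\sqrt n|$ are all at most $C$ has Gaussian measure at least $1/2$.

Let $\eta^0\in\Omega_0$ and consider the ball of radius $\ell=c\sqrt{n/p}$ about $\eta^0$. On this ball $\kappa=O(1)$, since $h_\pm$ is Lipschitz, and hence $\lambda\ls C'$ by (\ref{gradlambda}). As $\nabla\xi\gr\Id/C'$ there, the image of the ball under $\xi$ contains the ball of radius $\ell/C'$ about $\xi(\eta^0)$. If $\|\eta-\eta^0\|\ls\ell/(2C')$, the latter ball contains both $\xi(\eta)$ and $\eta/2$. By Gaussian concentration, there is thus a set $\Omega$ with $\gamma_n(\Omega^c)\ls e^{-cn/p}$ such that for $\eta\in\Omega$ we have $\|\eta\|\simeq\sqrt n$ and
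\begin{equation}\label{segment}
\|\nabla^2H_\pm\|_{\rm op}\ls C,\quad h_\pm\gr c\sqrt n\quad\hbox{on the segment }[\xi(\eta),\eta/2].
\end{equation}
Off $\Omega$ we use the crude bounds $c/\sqrt p\ls h_+(\theta)\ls C\sqrt p$ for $\theta\in S^{n-1}$.

Let $u(\eta)=\log(h_+(\eta)/\|\eta\|)$. On $\Omega$, Taylor's formula at the minimiser $\xi$ gives
\[
H(\eta/2)+\|\eta\|^2/8\ls M(\eta)+C\|\xi-\eta/2\|^2.
\]
The complement of $\Omega$ contributes $O(1/n)$ to the expectation of the left-hand side. By Lemma \ref{flat} we get
\begin{equation}\label{Eu}
n\,\E u\ls\frac n2\bigl(\E e^{2u}-1\bigr)=\E H(\eta)-\frac n2\ls\beta+Cp^2/n.
\end{equation}

Next, $\nabla u={\rm Proj}_{\eta^\perp}\nabla H_+(\eta)/h_+(\eta)^2$, while $\nabla H_+(\xi)=\eta-\xi+w/2$. By (\ref{segment}),
\[
\|\nabla u\|\ls\frac Cn\min\bigl\{\sqrt n,\ \|w\|+\|\xi-\eta/2\|\bigr\}\quad\hbox{on }\Omega,
\]
and $\|\nabla u\|\ls Cp/\|\eta\|$ everywhere. The $1$-Lipschitz function $\|\xi-\eta/2\|$ is bounded in $L_2$, hence in $L_4$. So Lemma \ref{odd} and the Poincar\'e inequality give $\|u-\E u\|_{L_4}\ls C\sqrt p/n$.

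In particular $\E u\gr-C$, and $\Phi=e^{p(u-\E u)}$ has bounded median. Since $I_{4p}(\mu)\ls C\sqrt n$, Jensen's inequality gives $\E\Phi^4\ls C^p$. Splitting according to $\Omega$,
\[
\Var\Phi\ls p^2\,\E\Phi^2\|\nabla u\|^2\ls Cc_1^2\,\E\Phi^2+C^pe^{-cn/p}.
\]
If $c_1$ is small, it follows that $\E\Phi^2\ls C$. Now $e^x\ls1+x+x^2(1+e^x)$ yields
\[
\E\Phi\ls1+Cp^2\|u-\E u\|_{L_4}^2\ls1+Cp^3/n^2.
\]
By (\ref{wp}), (\ref{Eu}) and Proposition \ref{volume},
\[
n\log\frac{I_p(\mu)}{I_p(\gamma_n)}=n\,\E u+\frac np\log\E\Phi\ls v_p(\mu)+C\frac{p^2}n,
\]
as claimed. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{small} for $1\ls p\ls100$.}
Let $X$ have law $\mu$ and let $h=h_{Z_p(\mu)}$, so that $h\simeq1$ on the sphere. We first show that its spherical gradient satisfies
\begin{equation}\label{sphgrad}
\int_{S^{n-1}}\|\nabla_Sh\|^2\,d\sigma\ls Cn^{-2}.
\end{equation}
Put $\hat X=X/\|X\|$ and $\phi(s)=p|s|^{p-1}{\rm sgn}\,s$. Then
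\[
\nabla h^p(\eta)=\E_X\bigl[\|X\|^p\phi(\langle\hat X,\eta\rangle)\hat X\bigr].
\]
Expand the odd function $\phi$ in Hermite polynomials, and let $X'$ be an independent copy of $X$. The terms of degree at least five have total squared $L_2(\gamma_n)$-norm at most
\[
C\,\E\bigl[\|X\|^p\|X'\|^p\langle\hat X,\hat X'\rangle^6\bigr]\ls Cn^{p-3}.
\]
Up to bounded factors, the terms of degrees one and three are the contractions of $\E\|X\|^{p-2}X^{\otimes2}$ and $\E\|X\|^{p-4}X^{\otimes4}$ with the first and third Hermite tensors of $\eta$. By (\ref{mom}), (\ref{dual}) and (\ref{expint}), these two tensors equal
\[
n^{(p-2)/2}\bigl(a\,\Id+O(n^{-1/2})\bigr)\qquad\hbox{and}\qquad n^{(p-4)/2}\bigl(a'{\cal I}+O(\sqrt n)\bigr)
\]
for some numbers $a,a'$. The main parts produce vectors parallel to $\eta$, and the errors contribute $O(n^{p-3})$ to the squared norm. Hence $\E\|{\rm Proj}_{\eta^\perp}\nabla h^p(\eta)\|^2\ls Cn^{p-3}$, which is (\ref{sphgrad}) by homogeneity.

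Fix $\theta\in S^{n-1}$ and a plane containing it. The marginal of $\mu$ on this plane has density at least $c$ on the disc of radius $c$. So $h^p=h_1^p+c'\|\cdot\|^p$ on the plane, where $h_1$ is a seminorm. By H\"older's inequality $h\gr a_1h_1+a_2\|\cdot\|$ with equality at $\theta$, for some $a_1\gr0$ and $a_2\gr c''$. As the plane was arbitrary,
\[
h(\xi)\gr\langle\nabla h(\theta),\xi\rangle+c''\bigl(\|\xi\|-\langle\theta,\xi\rangle\bigr)\qquad(\xi\in\R^n).
\]
This says that $Z_p(\mu)$ contains the ball of radius $c''$ centered at $\nabla h(\theta)-c''\theta$. Its radial function $\rho\simeq1$ therefore satisfies $\log\rho\gr\log h-C\|\nabla_Sh\|^2$ on the sphere. By Jensen's inequality, (\ref{sphgrad}) and the Poincar\'e inequality on the sphere,
\[
\frac1n\log\frac{|Z_p(\mu)|}{|B_2^n|}\gr\int\log\rho\,d\sigma\gr\frac1p\log\int h^p\,d\sigma-\frac C{n^2}.
\]
Together with (\ref{wp}), this completes the proof. \hfill$\square$

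\medskip
\noindent{\bf Proof of Theorem \ref{main} for $1\ls p\ls c_2\sqrt n$.}
Here $c_2$ is a small multiple of $c_1$. By Stirling's formula,
\begin{equation}\label{stirling}
n\log\frac{I_p(\gamma_n)}{\sqrt n}=\frac{p-2}4+O(p^2/n)\qquad(1\ls p\ls n).
\end{equation}
With the notation of (\ref{G}), Theorem \ref{small} thus reads
\begin{equation}\label{vG}
v_p(\mu)=(p-2)\bigl(G(p)-\tfrac14\bigr)+O(p^2/n).
\end{equation}
Since $G\gr0$, it remains to prove that $G(p)\ls1+Cp/n$.

Lemma \ref{beta}, Proposition \ref{volume} and Theorem \ref{small} show that $\psi(q)\ls q(q+C)/n$ for $100\ls q\ls c_1\sqrt n$, for every isotropic measure. We remove the constant $C$ by tensorisation. Let $1\ls q\ls c_2\sqrt n$ and $k=\lfloor c_1^2n/q^2\rfloor\gr100$. Let $\bar V$ be the average of $k$ independent copies of $\|X\|^2/n$. Applying the bound to $\mu^{\otimes k}$ with the exponent $kq$ gives
\[
\frac1k\log\E\bar V^{kq/2}\ls\frac{q^2}n+C\frac{q^3}{n^2}.
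\]

Let $\nu$ be the probability measure proportional to $\|x\|^q\,d\mu$. Its entropy relative to $\mu$ is $q\psi'(q)-\psi(q)$. Under $\nu^{\otimes k}$ the mean of $\bar V$ is $m=e^{\psi(q+2)-\psi(q)}$, and (\ref{expint}) gives $\|\bar V-m\|_{L_4}^2\ls C/(kn)$ and $\|1/\bar V\|_{L_2}\ls C$. Since $\log x\gr(x-1)-(x-1)^2/x$, the mean of $\log\bar V$ is at least $\log m-C/(kn)$. The Gibbs variational inequality now yields
\[
\psi(q)+\frac q2\bigl(\psi(q+2)-\psi(q)-2\psi'(q)\bigr)\ls\frac{q^2}n+C\frac{q^3}{n^2}.
\]
By (\ref{G}), the left-hand side equals
\[
\frac{q^2}n\bigl(G(q)+4G'(q)+O(q/n)\bigr)=\frac{q^2}n\bigl(G(q+4)+O(q/n)\bigr).
\]
This proves the claim for $p\gr5$.

As $|G''|\ls C/n$, for $p\in[1,5]$ it now suffices to show that $G(-2)\ls1+C/n$. Let $z=\|X\|^2/n-1$, and let $\mu'$ be the log-concave probability measure proportional to $e^{-z}d\mu$. By Taylor's formula, both $\psi(-2)=8G(-2)/n$ and $\Var_{\mu'}z$ equal $\E z^2-\E z^3+O(n^{-2})$. By (\ref{dual}), $\mu'$ has mean $O(n^{-1/2})$ and covariance $\Id+O(n^{-1/2})$. Hence (\ref{eight}) gives $\Var_{\mu'}z\ls8/n+C/n^2$, as required. \hfill$\square$

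\section{Further remarks}

We begin with the examples announced in the Introduction.

\medskip
\noindent{\bf Proof of Proposition \ref{sharp}.}
(i) Here $Z_p(\mu)$ is a ball, so $v_p(\mu)=n\log(I_p(\mu)/I_p(\gamma_n))$ by (\ref{wp}). Since $I_p(\mu)=\sqrt{n+2}\,(1+p/n)^{-1/p}=\sqrt n\,e^{O(p/n^2)}$, the claim follows from (\ref{stirling}).

(ii) Here $\Var\|X\|^2=8n$, so $G(4)=\frac n8\log(1+\frac8n)$. Then $G(p)=1+O(p/\sqrt n)$ by (\ref{G}), and we apply (\ref{vG}).

(iii) Let $X_1,\dots,X_n$ be independent symmetric exponential variables of variance one, so that $\E X_1^4=6$. Let $\mu$ be their joint law conditioned on $\sum X_i^2\ls n$, an event whose probability tends to $1/2$. This measure is even and log-concave, and its covariance is a multiple $1+o(1)$ of the identity. Making it isotropic changes $v_p$ by $o(n)$, so we may work with $\mu$ itself.

Let $\varphi_a$ be the centered Gaussian density of variance $a$. Let $f$ be the density of $\sqrt tX_1+g$, where $g$ is an independent standard Gaussian variable. Bounding the indicator of the ball by $e^{t(n-\|x\|^2)/2}$, we get
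\begin{equation}\label{example}
h_{Z_p(\mu)}(\xi)^p\ls2\Bigl(\frac p{e\sqrt t}\Bigr)^p\int e^{\sqrt t\langle x,\xi\rangle}d\mu(x)\ls6\Bigl(\frac p{e\sqrt t}\Bigr)^pe^{tn/2}\prod_{i=1}^n\frac{f(\xi_i)}{\varphi_1(\xi_i)}.
\end{equation}

Let $\chi$ be smooth, even, compactly supported and orthogonal to $1$ and $y^2$ in $L_2(\gamma_1)$. For small $t$, the function $\zeta(y)=(1-t\chi(y/\sqrt{1+t}))\varphi_{1+t}(y)$ is a probability density of variance $1+t$. Its entropy is
\[
{\rm Ent}(\zeta)=\tfrac12\log\bigl(2\pi e(1+t)\bigr)-\tfrac12t^2\|\chi\|_{L_2(\gamma_1)}^2+O(t^3).
\]
Put ${\rm He}_4(y)=y^4-6y^2+3$. Comparing $X_1$ with a Gaussian variable by Taylor's formula gives
\[
\E\chi\Bigl(\frac{\sqrt tX_1+g}{\sqrt{1+t}}\Bigr)=\frac{t^2}8\langle\chi,{\rm He}_4\rangle+O(t^3).
\]
Using $\log(f/\varphi_{1+t})\ls f/\varphi_{1+t}-1$, we deduce that
\[
\int\zeta\log\frac f{\varphi_1}\ls\frac{t-\log(1+t)}2-\frac{t^3}8\langle\chi,{\rm He}_4\rangle+O(t^4).
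\]

By the law of large numbers for $\zeta^{\otimes n}$, there is a set of volume at least $e^{n{\rm Ent}(\zeta)-o(n)}$ on which the product in (\ref{example}) is at most $\exp(n\int\zeta\log(f/\varphi_1)+o(n))$. This bounds $|Z_p(\mu)^\circ|$ from below. Santal\'o's inequality and $g_p\sim\sqrt{p/e}$ then give
\begin{align*}
\limsup_{n\to\infty}\frac{v_{tn}(\mu)}n&\ls\frac1t\int\zeta\log\frac f{\varphi_1}+\frac12\log(2\pi e)-{\rm Ent}(\zeta)\\
&\ls-\frac t4+t^2\Bigl(\frac1{12}-\frac18\langle\chi,{\rm He}_4\rangle+\frac12\|\chi\|_{L_2(\gamma_1)}^2\Bigr)+O(t^3).
\end{align*}
As $\chi$ approaches ${\rm He}_4/8$ in $L_2(\gamma_1)$, the coefficient of $t^2$ tends to $\frac1{12}-\frac3{16}<-\frac1{10}$. We fix such a $\chi$ and then take $t$ small. \hfill$\square$

\medskip

Theorem \ref{main} and part (i) show that among isotropic measures the Euclidean ball minimises $|Z_p(\mu)|$, for $2\ls p\ls n$, up to a factor $e^{Cp^2/n}$. By (iii) this factor cannot be removed, since for the ball $v_{tn}/n\to-t/4+t^2/12+O(t^3)$.

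Two questions are left open. We have shown that the coefficient $\frac34$ is attained when $p=o(\sqrt n)$, but not for every $p=o(n)$. Also, we do not determine the coefficient of $p^2/n$. For $p$ proportional to $n$ the exact extremal values of $|Z_p(\mu)|^{1/n}$ therefore remain unknown, and Theorem \ref{main} gives no new numerical bound for the isotropic constant.

\end{document}
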